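# SHARP ERROR TERMS FOR COUNTING FUNCTIONS ON DEGENERATING HYPERBOLIC RIEMANN SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider hyperbolic surfaces $M_\ell$ of finite area, compact or not, which tend to a surface $M_0$ as the lengths $\ell=(\ell_1,\dots,\ell_p)$ of $p\ge1$ geodesics tend to zero. Let $N_{M,w}(T)$ be the weighted counting function of Huntley, Jorgenson and Lundelius [HJL], equal to $\sum_{\lambda_j\le T}(T-\lambda_j)^w$ for compact $M$, and let $G_{\ell,w}(T)$ be the contribution of the pinched geodesics. We study the error
$$E_{\ell,w}(T)=N_{M_\ell,w}(T)-G_{\ell,w}(T)-N_{M_0,w}(T).$$
By [HJL], it is $o(1)$ for $w>3/2$ and $o(\sum\log(1/\ell_k))$ for $w\ge0$. For compact $M_\ell$, the theorem of Ji and Zworski [JiZ] gives $O(1)$.

Put $|\ell|=\max\ell_k$ and $L=\log(1/|\ell|)$. Let $\delta$ be the distance of the Fenchel–Nielsen coordinates of the unpinched curves from their limits, so that $\delta=0$ when these are held fixed.

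**Theorem.** *The following hold for every such family, whatever the relative sizes of the $\ell_k$. The estimates in (a) and (c) are uniform for $0\le T\le T_0$.*

a) *For every $w\ge0$,*
$$E_{\ell,w}(T)=O\big(L^{-w}+\delta^{\min(w,1)}\big).$$
*In particular, $N_{M_\ell,w}(T)=G_{\ell,w}(T)+N_{M_0,w}(T)+o(1)$ for every $w>0$.*

b) *The rate and the range of $w$ are optimal. For $w\ge0$ and $1/4<T_1<T_2$,*
$$\liminf_{\ell\to0}\;L^{w}\int_{T_1}^{T_2}|E_{\ell,w}(T)|\,dT>0 .$$
*Along any sequence $\ell\to0$, the set of $T>1/4$ with $E_{\ell,0}(T)\to0$ has measure zero.*

c) *Let $Q_{\ell,w}$ be the explicit function of $\ell$ and of the scattering matrix of $M_0$ given in Definition 1.2, and let $\epsilon=|\ell|^2+\delta$. Then*
$$\int_0^{T_0}|E_{\ell,0}-Q_{\ell,0}|\,dT=O(\epsilon),\qquad E_{\ell,w}(T)=Q_{\ell,w}(T)+O(\epsilon^{\min(w,1)})\quad(w>0).$$

d) *If $T>1/4$ is not an eigenvalue of $M_0$, then $\limsup|E_{\ell,0}(T)|\le p$. No smaller bound depending only on $p$ is valid.*

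We also prove a form of (a) which has no term in $\delta$ and is uniform over moduli space. The dependence of the constants on $T_0$ is not examined.

## §1. Counting functions and the scattering matrix.

Let $M_\ell$ have $q\ge0$ cusps, so that $M_0$, which may be disconnected, has $n=2p+q$. Fix a pants decomposition of $M_0$, with Fenchel–Nielsen coordinates $\tau_0$. One obtains $M_\ell$ by opening $p$ pairs of cusps into geodesics of lengths $\ell_k$, gluing these with arbitrary twists, and changing $\tau_0$ to $\tau$. We assume only that $\ell\to0$ and $\delta=|\tau-\tau_0|\to0$. Throughout, $\epsilon=|\ell|^2+\delta$ is sufficiently small and $T_0\ge1$ is fixed. Constants may depend on $M_0$, $T_0$ and $w$. The Laplacian $\Delta$ is non-negative.

The regularized heat trace is
$$\mathrm{STr}K_M(t)=\mathrm{vol}(M)K_{\mathbf h}(t,0)+\frac{e^{-t/4}}{\sqrt{16\pi t}}\sum_{\gamma}\sum_{j\ge1}\frac{\ell(\gamma)\,e^{-(j\ell(\gamma))^2/4t}}{\sinh(j\ell(\gamma)/2)},$$
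where $K_{\mathbf h}$ is the heat kernel of the hyperbolic plane and $\gamma$ runs over oriented primitive closed geodesics. By definition, $N_{M,w}$ is the right-continuous function with Laplace transform $\Gamma(w+1)t^{-w-1}\mathrm{STr}K_M(t)$. Keeping only the pinched geodesics gives $G_{\ell,w}$. Each of them has two orientations, so each $\ell_k$ must be counted twice in the Bessel series of [HJL]; compare Remark 1.4 there.

Extend these functions by zero to $T<0$, and set
$$\mathcal R_wf(T)=w\int_{-1/2}^T(T-u)^{w-1}f(u)\,du\qquad(w>0).$$
Then $N_{M,w}=\mathcal R_wN_{M,0}$ and $G_{\ell,w}=\mathcal R_wG_{\ell,0}$. With $r=\sqrt{T-1/4}$, we have
$$G_{\ell,0}(T)=\frac1\pi\sum_{k=1}^p\sum_{j\ge1}\frac{\sin(j\ell_kr)}{j\sinh(j\ell_k/2)}\quad(T\ge1/4),\qquad G_{\ell,0}(T)=0\quad(T<1/4).\tag{1.1}$$

We quote two standard results ([Iw], Chapters 3, 6 and 10). First, let $M$ have $q$ cusps, let $M^Y$ be $M$ with its cusps cut off at height $Y$, and put $h(r)=e^{-(r^2+1/4)t}$. As $Y\to\infty$, the geometric side of the trace formula is
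$$\int_{M^Y}K_M(t,x,x)\,d\mu=\mathrm{STr}K_M(t)+\frac{q\,h(0)}4+\frac q{2\pi}\int_{\mathbf R}h(r)\Big(\log\frac Y2-\frac{\Gamma'}{\Gamma}(1+ir)\Big)dr+o(1).\tag{1.2}$$

Second, the constant terms of the Eisenstein series of $M_0$ form the matrix $y^sI+y^{1-s}\Phi(s)$. The scattering matrix $\Phi$ is meromorphic, and it is unitary on $\mathrm{Re}\,s=1/2$. Its poles in $\mathrm{Re}\,s\ge1/2$ are finite in number and lie in $(1/2,1]$. For real $s>1$, its Dirichlet series shows that its entries are non-negative and its diagonal entries positive.

We write
$$\lambda=s(1-s),\qquad z=s-\tfrac12,\qquad \mathrm{Re}\,z\ge0 .$$
Thus $\mathrm{Im}\,\lambda<0$ gives $\mathrm{Im}\,z>0$, and $\lambda=T-i0$ gives $z=ir$ when $T>1/4$. Let
$$\Omega=\{-3/5<\mathrm{Re}\,\lambda<T_0+1,\ |\mathrm{Im}\,\lambda|<1/10\},\qquad\Omega^-=\Omega\cap\{\mathrm{Im}\,\lambda<0\}.$$
On $\overline\Omega$ we have $\mathrm{Re}\,z<1$.

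If $F$ is holomorphic and zero-free in $\Omega^-$ and near $\lambda=-1/2$, let $\pi\mathcal A[F](T)$ be the increment of $\arg F$ along a path in $\Omega^-$ from $-1/2$ to $T$. We use the same notation for all $T\geq-1/2$ when $F$ is zero-free in the whole lower half-plane. Our functions $F$ continue meromorphically in $z$ across the points where $\lambda$ is real. Hence $\mathcal A[F]$ has only isolated jumps, at which we take it to be right-continuous.

**Lemma 1.1.** *Uniformly on $[-1/2,T_0]$,*
$$G_{\ell,0}=\sum_k\mathcal A[\ell_k^{-2z}\Gamma(s)^{-2}]+O(|\ell|^2).$$

*Proof.* Both $G_{\ell,0}$ and the sum vanish for $T<1/4$. For $T\ge1/4$ put
$$\psi(x)=\frac1x\Big(\frac{\sin rx}{\sinh(x/2)}-2re^{-x}\Big).$$
This function is smooth on $[0,\infty)$, it decays exponentially with its derivatives, and $\psi(0)=2r$. By the trapezoidal rule, the inner sum in (1.1) equals
$$\ell_k\sum_{j\ge1}\psi(j\ell_k)-2r\log(1-e^{-\ell_k})=\int_0^\infty\psi\,dx-2r\log\ell_k+O(\ell_k^2).$$
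Malmsten's integral for $\log\Gamma$ gives $\int_0^\infty\psi\,dx=-2\,\mathrm{Im}\log\Gamma(\frac12+ir)$. □

**Definition 1.2.** *Let $\Phi_*$ be the $2p\times2p$ block of $\Phi$ belonging to the cusps which are opened. Let $U_\ell(s)$ be block diagonal, with the block*
$$\Big(\frac{\ell_k}2\Big)^{2s-1}\frac{\Gamma(\frac12-s)\,\Gamma(s)^2}{\pi\,\Gamma(s-\frac12)}\begin{pmatrix}1&\cos\pi s\\ \cos\pi s&1\end{pmatrix}$$
*for the $k$-th pair of cusps. Define*
$$W_\ell=\Phi_*U_\ell,\qquad Q_{\ell,0}=\mathcal A[\det(I-W_\ell)],\qquad Q_{\ell,w}=\mathcal R_wQ_{\ell,0}.$$

Lemmas 3.4 and 4.1 will show that the determinant has no zeros in $\Omega^-$.

Put $\boldsymbol\ell=\mathrm{diag}(\ell_1,\ell_1,\dots,\ell_p,\ell_p)$. The matrices $\Phi$ and $U_\ell\boldsymbol\ell^{-2z}$ do not depend on $\ell$ and are unitary for $\mathrm{Re}\,z=0$. Therefore, on any compact subset of $0\le\mathrm{Re}\,z<1$ free of poles of $\Phi$,
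$$\|W_\ell\|\le e^{(C-2L)\mathrm{Re}\,z}.\tag{1.3}$$
In particular, for fixed $T>1/4$ and large $L$, we have away from the jumps
$$Q_{\ell,0}(T)=\frac1\pi\,\mathrm{Im}\,\mathrm{tr}\log\big(I-W_\ell(\tfrac12+ir)\big),$$
with the principal logarithm.

## §2. Reduction to a finite matrix.

Put $\Lambda=T_0+2$ and fix $0<b\le1$ with $(2\pi/b)^2\ge2\Lambda+8$. The *thin part* of $M_\ell$ consists of the cusp regions $y\ge1/b$ and the collars
$$d\rho^2+\ell_k^2\cosh^2\!\rho\,dx^2,\qquad x\in\mathbf R/\mathbf Z,\quad|\rho|\le\rho_k,\quad\ell_k\cosh\rho_k=b .$$
These are embedded and disjoint by the collar lemma [Bu]. The rest of $M_\ell$ is a compact surface $X_\ell$ with $n$ boundary circles of length $b$. We write $X=X_0$.

**Lemma 2.1.** *There are bi-Lipschitz maps $X\to X_\ell$, isometric on each boundary circle, which change the metric by a factor $1+O(\epsilon)$. For fixed $\tau$, the pulled-back metric is a uniformly Lipschitz function of $(\ell_1^2,\dots,\ell_p^2)$ in the supremum norm, zero values included.*

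*Proof.* A pair of pants with boundary lengths $l_1,l_2,l_3\ge0$ consists of two congruent hexagons. In the hyperboloid model, the three seams of a hexagon have unit normals $e_i$ with $\langle e_j,e_k\rangle=-\cosh(l_i/2)$, where $\{i,j,k\}=\{1,2,3\}$. This Gram matrix is non-degenerate and smooth in the $l_i^2$. So the $e_i$ can locally be chosen to be smooth in the $l_i^2$.

The Lorentzian cross product $\nu_i=e_j\times e_k$ is non-zero and satisfies $\langle\nu_i,\nu_i\rangle=\sinh^2(l_i/2)$. An unpinched boundary geodesic lies on $\langle x,\nu_i\rangle=0$. The arc along which a collar is cut off lies on one component of
$$|\langle x,\nu_i\rangle|=l_i^{-1}\sinh(l_i/2)\,(b^2-l_i^2)^{1/2}.$$
This equation is smooth in $l_i^2$. At $l_i=0$ it describes a horocyclic arc, which has length $b/2$ by continuity.

The sides of the truncated hexagon meet at right angles. Hence its vertices, and the constant-speed parametrizations of its sides, are smooth in the $l_i^2$. Map the boundary of the limiting hexagon to that of the nearby one at constant speed on each side. Extend the displacement to the interior by a fixed partition of unity, using $f(x,0)+f(0,y)-f(0,0)$ near a corner. This gives diffeomorphisms which depend smoothly on the $l_i^2$ and equal the identity in the limit.

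These maps fit together on each pair of pants. To make them fit along the unpinched geodesics, precede them by shears of size $O(\delta)$ in fixed collars. □

If $u$ has mean zero on a circle of the thin part, then on that circle
$$\int|\text{tangential derivative of }u|^2\ge(2\Lambda+8)\int|u|^2.\tag{2.1}$$
Let $f\in H^1(X)$ and $|\lambda|\le\Lambda$. By (2.1) and the Lax–Milgram lemma, the equation $\Delta u=\lambda u$ has a unique $H^1$ solution on the thin part which has mean zero on every circle and whose boundary values are those of $f$ minus their means. Let $f^\lambda$ equal $f$ on $X_\ell$ and $u$ on the thin part. Define
$$\mathfrak a_\ell(\lambda)(f,g)=\int_{M_\ell}\big(\nabla f^\lambda\cdot\nabla\overline{g^\lambda}-\lambda f^\lambda\overline{g^\lambda}\big)\,d\mu,$$
with gradients taken separately on the two parts. One may replace $g^\lambda$ by $g^0$ here, so the form is holomorphic in $\lambda$. The contribution of the thin part to $\mathfrak a_\ell(\lambda)(f,f)$ has non-negative real part.

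**Lemma 2.2.** *For real $\lambda$, the contribution of the $k$-th collar to $\mathfrak a_\ell(\lambda)(f,f)$ is $1+O(\ell_k^2)$ times that of two cusps. The forms $\mathfrak a_\ell(\lambda)$ are uniformly bounded on $H^1(X)$ for $|\lambda|\le\Lambda$, and $\mathfrak a_\ell(\lambda)-\mathfrak a_0(\lambda)=O(\epsilon)$ for real $\lambda$.*

*Proof.* For real $\lambda$, the contribution is the minimum of the energy $\int(|\nabla u|^2-\lambda|u|^2)$ over mean-zero functions with the given boundary values. Consider three such problems with the same data on one circle: on a cusp, on a half-collar with $u$ free on the geodesic, and on a half-collar with $u=0$ there. The minimum on a full collar lies between the sums of the half-collar minima of these two kinds. So it suffices to compare the three minima.

Let $t$ be the distance from the boundary circle. The circle at distance $t$ has length $be^{-t}$ in the cusp and $\ell_k\cosh(\rho_k-t)$ in the half-collar. The ratio of the second length to the first lies in $[1,1+e^{2t-2\rho_k}]$.

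Let $u$ be any of the three minimizers, and let $e(t)$ be its energy beyond distance $t$. Green's formula and (2.1) give, with norms taken on the circle,
$$e(t)\le\|u\|\,\|\partial_tu\|\le\tfrac14\big(\|\partial_tu\|^2+4\|u\|^2\big)\le-\tfrac14e'(t).$$
Hence $e(t)\le e^{-4t}e(0)$. Cutting $u$ off on $\rho_k-1\le t\le\rho_k$ gives a competitor for the other two problems, with energy at most
$$e(0)+C\int_0^{\rho_k}e^{2t-2\rho_k}\,(-e'(t))\,dt+Ce(\rho_k-1)\le(1+C\ell_k^2)\,e(0).$$
This proves the first assertion.

For complex $\lambda$, (2.1) bounds the contribution of the thin part by a constant times its value at $\lambda=0$. For a cusp, that value is $\sum_j2\pi|j||f_j|^2\le C\|f\|_{H^1(X)}^2$, where the $f_j$ are the boundary Fourier coefficients. Together with Lemma 2.1, this gives the other assertions. □

Let $\gamma f\in\mathbf C^n$ be $b^{1/2}$ times the vector of boundary means of $f$. Write $H^1(X)=V_1\oplus V_2$, where $V_1\cong\mathbf C^m$ is spanned by the first $m$ Neumann eigenfunctions of $X$ and $V_2$ is its $L^2$-orthogonal complement. Choose $m$ so that the next eigenvalue exceeds $4\Lambda$. Then $\mathrm{Re}\,\mathfrak a_\ell(\lambda)$ is uniformly coercive on $V_2$.

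For $x=(\xi,c)\in V_1\oplus\mathbf C^n$, let $f\in\xi+V_2$ be the solution of
$$\mathfrak a_\ell(\lambda)(f,g)=\langle c,\gamma g\rangle\qquad\text{for all }g\in V_2 .$$
Define a matrix $H_\ell(\lambda)$ of size $m+n$ by
$$\langle H_\ell(\lambda)x,(\xi',c')\rangle=-\mathfrak a_\ell(\lambda)(f,\xi')+\langle c,\gamma\xi'\rangle+\langle\gamma f,c'\rangle .$$
For a matrix $Z$, we write $\mathrm{Im}\,Z=(Z-Z^*)/2i$.

**Proposition 2.3.** *The matrix $H_\ell(\lambda)$ is holomorphic for $|\lambda|<\Lambda$ and Hermitian for real $\lambda$. Moreover:*

a) *$H_\ell\to H_0$ locally uniformly, and $H_\ell-H_0=O(\epsilon)$ for real $\lambda$;*

b) *$\mathrm{Im}\,H_0(\lambda)\le-c_0|\mathrm{Im}\,\lambda|$ on $\Omega^-$, for some $c_0>0$.*

*Proof.* Lemma 2.2 and coercivity show that the $H_\ell$ are holomorphic and uniformly bounded, and they give the estimate on the real axis. Vitali's theorem completes (a).

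The definition gives $\langle H_\ell x,x\rangle=-\mathfrak a_\ell(f,f)+2\,\mathrm{Re}\langle c,\gamma f\rangle$, so
$$\mathrm{Im}\langle H_\ell x,x\rangle=\mathrm{Im}\,\lambda\cdot\|f^\lambda\|_{L^2}^2 .$$
Thus $H_\ell$ is Hermitian for real $\lambda$. By compactness, (b) follows if $f=0$ implies $x=0$.

If $f=0$, then $\xi=0$, and the functional $g\mapsto\langle\gamma g,c\rangle$ vanishes on $V_2$. It is therefore continuous in the $L^2$ norm. It also vanishes on functions supported in the interior of $X$, so it is zero. Hence $c=0$. □

**Remark 2.4.** Separating the constant Fourier mode from the others goes back to Lax and Phillips [LP] and Colin de Verdière [CdV]. It was applied to degeneration in [Ji] and [Ju]. Explicit estimates related to Lemma 2.1 are in [BMMS].

## §3. An exact formula for the counting function.

Let $u_+$ and $u_-$ be the even and odd solutions of
$$(\cosh\rho\;u')'+\lambda\cosh\rho\;u=0,\tag{3.1}$$
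normalized by $u_+(0)=u_-'(0)=1$. On the two coordinates of $\mathbf C^n$ belonging to a collar, we use the even and odd basis vectors $(1,\pm1)/\sqrt2$. Let $\mathbf u$ and $\mathbf u'$ be the diagonal matrices on $\mathbf C^m\oplus\mathbf C^n$ whose pairs of entries are $(0,1)$ on $\mathbf C^m$, $(u_\pm(\rho_k),u_\pm'(\rho_k))$ for the $k$-th collar, and $(1,s-1)$ for each cusp. Put $\kappa=(2b)^z\Gamma(z)$.

**Proposition 3.1.** *On $[-1/2,T_0]$,*
$$N_{M_\ell,0}=\mathcal A\big[\kappa^q\det(H_\ell\mathbf u'+\mathbf u)\big].$$
*The same formula holds for $M_0$, with no collars and $n$ cusps.*

*Proof.* Split $L^2(M_\ell)$ into the functions supported in the thin part and constant on its circles, and their orthogonal complement. On the first summand, the Dirichlet integral defines an ordinary differential operator $D$ with Neumann conditions. On the second, it defines an operator $A$. The form domain of $A$ consists of the functions which are $H^1$ on each of the two parts and have a constant jump across each boundary circle.

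The space $H^1(M_\ell)$ is the kernel of the map $\mathsf j$ which sends an element of the form domain of $A\oplus D$ to $b^{1/2}$ times its $n$ jumps. Let $R=(A\oplus D-\lambda)^{-1}$, extended to the dual of the form domain. Solving for a Lagrange multiplier gives Krein's formula
$$(\Delta-\lambda)^{-1}=R-R\,\mathsf j^*Z^{-1}\mathsf j\,R,\qquad Z=\mathsf jR\,\mathsf j^*.$$
Here $Z=P+P_D$, where $P=\gamma(A-\lambda)^{-1}\gamma^*$ and $P_D$ is the $\mathbf C^n$ block of $\mathbf u(\mathbf u')^{-1}$. Since $dZ/d\lambda=\mathsf jR^2\mathsf j^*$, we obtain
$$\mathrm{Tr}\big((\Delta-\lambda)^{-1}-R\big)=-\frac d{d\lambda}\log\det Z.$$

We have $Z>0$ for $\lambda<0$ and $\mathrm{Im}\,Z<0$ for $\mathrm{Im}\,\lambda<0$. So $\log\det Z$ has bounded imaginary part, and the Poisson formula turns the right-hand side into $\int_0^\infty\mathcal A[\det Z](T)(T-\lambda)^{-2}dT$. The difference of resolvents has rank at most $n$. Integrating it against $e^{-t\lambda}$ around a half-strip containing $[0,\infty)$ shows that the difference of heat operators is of trace class, with
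$$\mathrm{Tr}\big(e^{-t\Delta}-e^{-t(A\oplus D)}\big)=t\int_0^\infty e^{-tT}\mathcal A[\det Z](T)\,dT.\tag{3.2}$$

The same argument applies on a single cusp, with $Z=1/(s-1)$. It shows that the Neumann minus the Dirichlet heat operator of the constant mode has trace $t\int_0^\infty e^{-tT}\mathcal A[s-1]\,dT$. The Dirichlet operator is unitarily equivalent to $-d^2/dx^2+1/4$ on $x=\log(by)\ge0$. By the method of images, its heat trace up to height $Y$ is
$$\frac{\log(bY)}{2\pi}\int_{\mathbf R} h(r)\,dr-\frac{h(0)}4+o(1).$$

Truncation at height $Y$ respects our splitting. Apply it in (3.2), let $Y\to\infty$, and compare with (1.2). The terms in $\log Y$ cancel, so $e^{-tA}$ is of trace class by monotone convergence. Besides the term involving $s-1$, each cusp contributes to $\mathrm{STr}K_{M_\ell}(t)$ the amount
$$\frac1{2\pi}\int_{\mathbf R} h(r)\Big(\log2b+\frac{\Gamma'}\Gamma(1+ir)\Big)dr-\frac{h(0)}2=t\int_0^\infty e^{-tT}\mathcal A[\kappa]\,dT .$$
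Let $n_A$ and $n_D$ count the eigenvalues of $A$ and of the collar part of $D$. Uniqueness of the Laplace transform gives
$$N_{M_\ell,0}=n_A+n_D+\mathcal A[\kappa^q(s-1)^q\det Z].$$

The eigenvalues counted by $n_D$ are the zeros, all simple, of the functions $u_\pm'(\rho_k)$. Hence $n_D+\mathcal A[(s-1)^q]=\mathcal A[\det\mathbf u']$.

Let $H^\circ$ be the upper left $m\times m$ block of $H_\ell$. For real $T$, the matrix $-H^\circ(T)$ arises from the form of $A-T$ by eliminating subspaces on which that form is positive definite. Off the spectrum of $A$, it therefore has $n_A(T)$ negative eigenvalues. Since $\mathrm{Im}\,H^\circ<0$ in $\Omega^-$, it follows that $n_A=\mathcal A[\det H^\circ]$.

Finally, the Schur complement of $H^\circ$ in $H_\ell$ is $P$. Thus $\det(H_\ell\mathbf u'+\mathbf u)=\det H^\circ\,\det Z\,\det\mathbf u'$. □

We next evaluate the entries of $\mathbf u$ and $\mathbf u'$. Put
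$$\alpha_+(s)=\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\Gamma(s/2)^2},\qquad\alpha_-(s)=\frac{\sqrt\pi\,\Gamma(s-\frac12)}{2\,\Gamma((s+1)/2)^2},\qquad\mu_\pm=\Big(\frac{\ell_k}b\Big)^{2z}\frac{\alpha_\pm(1-s)}{\alpha_\pm(s)}.$$
The duplication and reflection formulas show that $\mu_\pm$ are the even and odd eigenvalues of the $k$-th block of $b^{-2z}U_\ell$, and that
$$\alpha_+(s)\alpha_-(s)(\ell_k/b)^{2-2s}=\frac{\ell_k}{4b}\,\kappa^2\,\ell_k^{-2z}\,\Gamma(s)^{-2}.\tag{3.3}$$
Set $v_\pm=1+\mu_\pm$ and $v_\pm'=s-1-s\mu_\pm$.

**Lemma 3.2.** *There is a matrix $S_k(\lambda)=I+O(\ell_k^2)$, holomorphic in a fixed neighborhood of $\overline\Omega$ and lying in $SL_2(\mathbf R)$ for real $\lambda$, such that*
$$\binom{u_\pm(\rho_k)}{u_\pm'(\rho_k)}=\alpha_\pm(s)(\ell_k/b)^{1-s}\,S_k(\lambda)\binom{v_\pm}{v_\pm'}.$$
*Moreover, $\mathrm{Im}(v_\pm\overline{v_\pm'})<0$ in $\Omega^-$.*

*Proof.* In terms of the hypergeometric function,
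$$u_+={}_2F_1\big(\tfrac s2,\tfrac{1-s}2;\tfrac12;-\sinh^2\!\rho\big),\qquad u_-=\sinh\rho\;{}_2F_1\big(\tfrac{s+1}2,1-\tfrac s2;\tfrac32;-\sinh^2\!\rho\big).$$
Another solution of (3.1) on $\rho>0$ is
$$f_s=(\cosh\rho)^{-s}\,{}_2F_1\big(\tfrac s2,\tfrac s2;s+\tfrac12;\cosh^{-2}\!\rho\big).$$
The connection formula at infinity gives $u_\pm=\alpha_\pm(s)f_{1-s}+\alpha_\pm(1-s)f_s$.

Define $S_k$ by requiring that it map $(\ell_k/b)^s(1,-s)$ to $(f_s(\rho_k),f_s'(\rho_k))$, and likewise with $1-s$ in place of $s$. The stated identity follows. On $|\mathrm{Re}\,z|<1$, this matrix is even in $z$ and has at worst a simple pole at $z=0$. Hence it is holomorphic in $\lambda$.

The series for $f_s$ gives $S_k=I+O(\ell_k^2)$ away from $z=0$, and the maximum principle gives the same near $z=0$. The matrix is real for real $\lambda$, by symmetry. Its determinant is $1$ because $\cosh\rho\,(f_sf_{1-s}'-f_{1-s}f_s')=2s-1$.

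For $u=u_\pm$ and $\lambda\in\Omega^-$, Green's formula gives
$$\mathrm{Im}(u\overline{u'})(\rho_k)=\mathrm{Im}\,\lambda\int_0^{\rho_k}|u|^2\frac{\cosh\rho}{\cosh\rho_k}\,d\rho\le-c\,|\mathrm{Im}\,\lambda|\,(|u|^2+|u'|^2)(\rho_k).$$
For the inequality, keep only the interval $[\rho_k-1,\rho_k]$, on which the equations $u''+\tanh\rho\,u'+\lambda u=0$ form a relatively compact family. The quantity $\mathrm{Im}(u\overline{u'})$ is invariant under $SL_2(\mathbf R)$, and $S_k(\lambda)-S_k(\mathrm{Re}\,\lambda)=O(\ell_k^2|\mathrm{Im}\,\lambda|)$. So its sign is unchanged when $S_k(\lambda)^{-1}$ is applied. □

Extend $U_\ell$ by zero to $\mathbf C^n$. For a matrix function $H$ of size $m+n$, put
$$\mathbf v_\ell=0\oplus(I+b^{-2z}U_\ell),\qquad\mathbf v_\ell'=I\oplus\big((s-1)I-sb^{-2z}U_\ell\big),\qquad F_\ell(H)=\det(H\mathbf v_\ell'+\mathbf v_\ell).$$
The subscript $0$ means that $U_\ell$ is replaced by zero.

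Call $H$ *admissible* if it is Hermitian for real $\lambda$, and holomorphic and sufficiently close to $H_0$ on a fixed neighborhood of $\overline\Omega$. Proposition 2.3(b) and Cauchy's estimate then give
$$\mathrm{Im}\,H(\lambda)\le-\tfrac12c_0|\mathrm{Im}\,\lambda|\quad\text{on }\Omega^-.\tag{3.4}$$

Let $S_{ij}$ be the diagonal matrix whose entry is $(S_k)_{ij}$ on the coordinates of the $k$-th collar. On the other coordinates, its entry is $1$ if $i=j$ and $0$ otherwise. Define
$$\widetilde H_\ell=(S_{11}+H_\ell S_{21})^{-1}(S_{12}+H_\ell S_{22}).\tag{3.5}$$

**Theorem 3.3.** *The matrix $\widetilde H_\ell=H_\ell+O(|\ell|^2)$ is admissible, and on $[-1/2,T_0]$*
$$N_{M_\ell,0}=\mathcal A[\kappa^nF_\ell(\widetilde H_\ell)]+\sum_k\mathcal A[\ell_k^{-2z}\Gamma(s)^{-2}].$$
*Consequently,*
$$E_{\ell,0}=\mathcal A\big[F_\ell(\widetilde H_\ell)/F_0(H_0)\big]+O(|\ell|^2).\tag{3.6}$$

*Proof.* The relation $S_{11}S_{22}-S_{12}S_{21}=I$ gives
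$$(S_{12}+H_\ell S_{22})(S_{11}+S_{21}H_\ell)=(S_{11}+H_\ell S_{21})(S_{12}+S_{22}H_\ell).$$
So $\widetilde H_\ell$ is Hermitian for real $\lambda$, and it is admissible by Proposition 2.3(a). By Lemma 3.2,
$$\det(H_\ell\mathbf u'+\mathbf u)=\det(S_{11}+H_\ell S_{21})\;F_\ell(\widetilde H_\ell)\prod_k\alpha_+(s)\alpha_-(s)(\ell_k/b)^{2-2s}.$$
The first factor is $1+O(|\ell|^2)$ on $\Omega$. For real $\lambda$, it equals its conjugate $\det(S_{11}+S_{21}H_\ell)$, so it contributes nothing to $\mathcal A$. Proposition 3.1 and (3.3) now give the formula for $N_{M_\ell,0}$. Subtracting $N_{M_0,0}=\mathcal A[\kappa^nF_0(H_0)]$ and using Lemma 1.1 gives (3.6). □

**Lemma 3.4.** *For admissible $H$, let $\Phi^H$ be the $\mathbf C^n$ block of $b^{-2z}(H\mathbf v_0'+\mathbf v_0)^{-1}(sH-I)$, and let $\Phi^H_*$ be its block on the $2p$ collar coordinates. Then*
$$F_\ell(H)=F_0(H)\det(I-\Phi^H_*U_\ell).$$
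*The matrix $\Phi^H$ is unitary for $\mathrm{Re}\,z=0$, and $\Phi^{H_0}=\Phi$.*

*Proof.* The factorization follows from
$$H\mathbf v_\ell'+\mathbf v_\ell=H\mathbf v_0'+\mathbf v_0-(sH-I)(0\oplus b^{-2z}U_\ell).$$
Let $P$ be the Schur complement of the upper left block of $H$. Elimination gives
$$b^{2z}\Phi^H=(I+(s-1)P)^{-1}(sP-I).$$
For $\mathrm{Re}\,z=0$, this is unitary because $P$ is Hermitian and $s-1=-\bar s$.

For $H=H_0$, apply Green's formula to the Eisenstein series with their constant terms removed above $y=1/b$. It shows that $P$ maps the normal derivatives $y\partial_y$ of the constant terms at $y=1/b$ to their values there. That is,
$$I+b^{2z}\Phi=P\big(sI+(1-s)b^{2z}\Phi\big).$$
Hence $\Phi=\Phi^{H_0}$. □

**Remark 3.5.** Levitin and Strohmaier [LS] also recover $\Phi$ from a Neumann-to-Dirichlet map. For long cylindrical necks, eigenvalues were described through the scattering matrix of the limit by Müller [Mü] and Grieser [Gr]. The function $Q_{\ell,0}$ has the form of the oscillating term in the counting formula of Kottos and Smilansky [KS] for quantum graphs.

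## §4. Counting functions for $w=0$.

By Lemma 3.4, $Q_{\ell,0}=\mathcal A[F_\ell(H_0)/F_0(H_0)]$. To compare this with (3.6), we need a stability estimate which does not deteriorate as the eigenvalues become dense. The idea is that of spectral averaging [BS].

**Lemma 4.1.** *Let $H$ and $H'$ be admissible, and let $|\ell|$ be small or zero. The following hold with constants independent of $\ell$, $H$ and $H'$.*

a) *The function $F_\ell(H)$ is real and non-zero at $-1/2$. In $\Omega^-$ it has no zeros and has bounded argument.*

b) *If $\|H-H'\|\le\eta$ on $[-1/2,T_0]$, then*
$$\int_{-1/2}^{T_0}\big|\mathcal A[F_\ell(H')/F_\ell(H)]\big|\,dT\le C\eta .$$

*Proof.* Put $B_\ell=\mathbf v_\ell(\mathbf v_\ell')^{-1}$, so that $F_\ell(H)=\det(H+B_\ell)\det\mathbf v_\ell'$. By Lemma 3.2, $\mathrm{Im}\,B_\ell\le0$ in $\Omega^-$. So (3.4) holds for $H+B_\ell$ as well.

For invertible $Z$ with $\mathrm{Im}\,Z\le0$, let $\pi\vartheta(Z)$ be the sum of the arguments of its eigenvalues, taken in $[-\pi,0]$. Then $\pi\vartheta$ is a bounded continuous branch of $\arg\det Z$.

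At $\lambda=-1/2$, the matrix $H+B_\ell$ is Hermitian and close to $H_0+B_0$. The latter is invertible there, since its upper left block is negative and its Schur complement is positive. Thus $\vartheta(H+B_\ell)$ at $-1/2$ does not depend on $H$.

Each of the last $n$ pairs of diagonal entries of $\mathbf v_\ell,\mathbf v'_\ell$ satisfies $sv+v'=2z$, so
$$v'=\frac{2z}{s\,(1/s+v/v')}.$$
In $\Omega^-$, the numbers $z$ and $s$ lie in the upper half-plane, and $1/s+v/v'$ lies in the lower one. Hence $\arg v'$ is bounded. This proves (a).

If $\mathrm{Im}\,Z<0$ and $Y\ge0$, then
$$\frac d{dt}\vartheta(Z+tY)=\frac1\pi\,\mathrm{tr}\big(Y\,\mathrm{Im}\,[(Z+tY)^{-1}]\big)\ge0.\tag{4.1}$$
By continuity, $\vartheta(Z)\le\vartheta(Z+Y)$ whenever $\mathrm{Im}\,Z\le0$ and both matrices are invertible. For almost every $T$, the integrand in (b) equals $|\vartheta(H'+B_\ell)-\vartheta(H+B_\ell)|$. It is therefore at most the boundary value of
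$$\varphi=\vartheta(H+B_\ell+\eta I)-\vartheta(H+B_\ell-\eta I).$$

The function $\varphi$ is non-negative, bounded and harmonic in $\Omega^-$. At a fixed point $\lambda_1\in\Omega^-$, (3.4) and (4.1) give $\varphi(\lambda_1)\le C\eta$. Harmonic measure from $\lambda_1$ has density bounded below on $[-1/2,T_0]$. Hence $\int_{-1/2}^{T_0}\varphi\,dT\le C\varphi(\lambda_1)\le C\eta$. □

**Theorem 4.2.** *The functions $E_{\ell,0}$ and $Q_{\ell,0}$ are uniformly bounded on $[-1/2,T_0]$, and*
$$\int_{-1/2}^{T_0}|E_{\ell,0}-Q_{\ell,0}|\,dT=O(\epsilon).$$

*Proof.* Combine (3.6) with Lemma 4.1, taking $H=H_0$, $H'=\widetilde H_\ell$ and $\eta=C\epsilon$. □

**Theorem 4.3.** *If $T>1/4$ is not an eigenvalue of $M_0$, then $|E_{\ell,0}(T)|\le p+O_T(\epsilon)$. For each $p$, the constant $p$ is best possible.*

*Proof.* Take $T_0>T$. We first check that $H_0+B_0$ is invertible at $T-i0$. If it annihilates $(\xi,c)$, then taking imaginary parts gives $c=0$, and so $H_0(\xi,0)=0$. The associated $f$ satisfies $\mathfrak a_0(T)(f,\cdot)=0$ and $\gamma f=0$. Then $f^T$ is an $L^2$ solution of $\Delta u=Tu$ on $M_0$, so $f=0$ and $\xi=0$.

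It follows that $H_0\mathbf v_0'+\mathbf v_0$ is invertible in a neighborhood, in the variable $z$, of a path from $-1/2$ to $T$ through $\Omega^-$, endpoints included. In this neighborhood,
$$F_0(\widetilde H_\ell)/F_0(H_0)\to1,\qquad\Phi^{\widetilde H_\ell}\to\Phi$$
uniformly, with errors $O(\epsilon)$ at real $\lambda$. By unitarity and Cauchy's estimate, (1.3) holds there for $W'=\Phi_*^{\widetilde H_\ell}U_\ell$. From (3.6) and Lemma 3.4 we obtain, at all but finitely many real points near $T$,
$$E_{\ell,0}=\frac1\pi\,\mathrm{Im}\,\mathrm{tr}\log(I-W')+O(\epsilon),\qquad\|W'\|\le1,\quad W'=W_\ell+O(\epsilon).\tag{4.2}$$
Each of the $2p$ eigenvalues of $W'$ contributes at most $1/2$ in absolute value. Right-continuity gives the bound at $T$ itself.

For sharpness, let $M_0=\Gamma_0(N)\backslash\mathbf h$, where $N$ is squarefree, is divisible by $11$, and has enough prime factors to give at least $2p$ cusps. There are no elliptic points. By Chapter 11 of [He2],
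$$\Phi(s)=\sqrt\pi\,\frac{\Gamma(s-\frac12)\zeta(2s-1)}{\Gamma(s)\zeta(2s)}\bigotimes_{\nu\mid N,\ \nu\text{ prime}}\frac1{\nu^{2s}-1}\begin{pmatrix}\nu-1&\nu^s-\nu^{1-s}\\ \nu^s-\nu^{1-s}&\nu-1\end{pmatrix}.$$
Hence $\Phi(1/2)=-I$. Also $U_\ell(1/2)=-I$.

Open $p$ pairs of cusps with equal lengths. Then $W_\ell(\frac12+ir)=e^{-2irL}(I+O(r))$, uniformly in $L$. Fix $0<\theta<\pi$ and then a small $r>0$, and let $L\to\infty$ with $2rL\equiv\theta\pmod{2\pi}$. By (4.2),
$$E_{\ell,0}(T)\to p(1-\theta/\pi)+O_\theta(r),$$
which can be made arbitrarily close to $p$. □

This proves part (d) of the main theorem.

**Remark 4.4.** The accumulation of eigenvalues on compact $M_\ell$ was studied by Wolpert [Wo], Hejhal [He1] and Ji [Ji]. Ji and Zworski [JiZ] proved
$$N_{M_\ell,0}(T)=\frac{2r}\pi\sum_k\log(1/\ell_k)+O(1),$$
and Judge [Ju] extended this to more general degenerating metrics. Theorem 4.2 identifies the bounded remainder, and it allows $M_\ell$ to have cusps.

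## §5. Counting functions for $w>0$.

Let $\Pi$ be the rectangle $-1/2\le\mathrm{Re}\,\lambda\le T_0+1/2$, $-1/20\le\mathrm{Im}\,\lambda\le0$, and let $\Sigma$ be the union of its left and bottom sides. On $\Sigma$, the matrix $\Phi$ has no poles and $\mathrm{Re}\,z$ has a positive lower bound. So $U_\ell$ and $W_\ell$ are $O(e^{-\beta L})$ on $\Sigma$, for some $\beta>0$.

**Lemma 5.1.** *Let $F$ be as in the definition of $\mathcal A$, with $F(-1/2)>0$. Suppose that $|\arg F|\le C$ in $\Omega^-$ and $F=1+O(e^{-\beta L})$ on $\Sigma$. Then $\mathcal R_w\mathcal A[F]=O(L^{-w})$ uniformly on $[0,T_0]$, as $L\to\infty$.*

*Proof.* By Cauchy's theorem,
$$\mathcal R_w\mathcal A[F](T)=\frac w\pi\,\mathrm{Im}\int_{-1/2}^T(T-\lambda)^{w-1}\log F(\lambda)\,d\lambda,\tag{5.1}$$
where the path may be taken through $\Omega^-$. The singularities of $\log F$ on the real axis are only logarithmic, so they do not affect the deformation. Follow $\Sigma$ to $T-i/20$, and then go vertically to $T$. The first part contributes $O(e^{-\beta L})$.

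Choose $a>0$ with $aC<\pi/4$. The function $\tanh(a\log F)$ has modulus less than $1$ inside $\Pi$, and at most $e^{-\beta L/2}$ on the bottom side. The harmonic measure of that side from $T-iy$ is at least $cy$, uniformly for $0\le T\le T_0$. The two-constants theorem gives
$$|\log F(T-iy)|\le a^{-1}\,\mathrm{artanh}\big(e^{-c\beta Ly/2}\big).$$
The integral of the right-hand side against $y^{w-1}dy$ is $O(L^{-w})$. □

**Theorem 5.2.** *For $w>0$, uniformly on $[0,T_0]$,*
$$E_{\ell,w}=Q_{\ell,w}+O(\epsilon^{\min(w,1)}),\qquad Q_{\ell,w}=O(L^{-w}).$$

*Proof.* If $f=O(1)$ and $\|f\|_{L^1}=O(\eta)$ on $[-1/2,T_0]$, then
$$\mathcal R_wf=O(\eta^{\min(w,1)}).\tag{5.2}$$
For $w\ge1$ the kernel is bounded, and for $w<1$ one splits the integral at $T-\eta$. With Theorem 4.2, this proves the first estimate. The second is Lemma 5.1 for $F=\det(I-W_\ell)$, whose argument is bounded by Lemmas 3.4 and 4.1(a). □

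Theorems 4.2 and 5.2 prove parts (a) and (c) of the main theorem. We now compute the term of order $L^{-w}$.

**Theorem 5.3.** *For $w>0$, uniformly for $T$ in compact subsets of $(1/4,\infty)$,*
$$E_{\ell,w}(T)=\frac w\pi\,\mathrm{Im}\Big[(2ir)^w\int_0^\infty x^{w-1}\,\mathrm{tr}\log\big(I-W_\ell(\tfrac12+ir)\,\boldsymbol\ell^{2x}\big)\,dx\Big]+O\big(L^{-w-1}+\delta^{\min(w,1)}\big).$$
*The first term has modulus at most $\frac{2p}\pi\Gamma(w+1)\zeta(w+1)(r/L)^w$.*

*Proof.* Use (5.1) with $F=\det(I-W_\ell)$. Let the path end with the segment $z=x+ir$, where $x$ decreases from a small fixed $\sigma$ to $0$. By (1.3), the earlier part of the path contributes an exponentially small amount in $L$. Up to that error,
$$Q_{\ell,w}(T)=\frac{2w}\pi\,\mathrm{Im}\int_0^\sigma(x^2+2irx)^{w-1}(x+ir)\,\mathrm{tr}\log\big(I-W_\ell(\tfrac12+x+ir)\big)\,dx.$$
Here $2(x^2+2irx)^{w-1}(x+ir)=(2ir)^wx^{w-1}(1+O(x))$.

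The matrices $W_\ell(\frac12+x+ir)$ and $W_\ell(\frac12+ir)\boldsymbol\ell^{2x}$ have norm at most $e^{-Lx}$ and differ by $O(xe^{-2Lx})$. So the corresponding values of $\mathrm{tr}\log$ differ by $O(xe^{-2Lx}/(1-e^{-Lx}))$. Both replacements cost $O(L^{-w-1})$, and extending the integral to infinity costs less. Theorem 5.2 gives the formula, and expanding the logarithm gives the bound. □

**Corollary 5.4.** *Suppose that the $\ell_k$ are equal and $\delta=0$. For $w>0$ and $T>1/4$,*
$$E_{\ell,w}(T)=-\frac{\Gamma(w+1)}\pi\Big(\frac rL\Big)^w\,\mathrm{Im}\Big[e^{i\pi w/2}\sum_{j\ge1}\frac{\mathrm{tr}\,W_\ell(\frac12+ir)^j}{j^{w+1}}\Big]+O(L^{-w-1}).$$
*If $M_\ell$ is compact, let $e^{-2\pi ia_j}$, with $0<a_j\le1$, be the eigenvalues of the unitary matrix $W_\ell(\frac12+ir)$. In terms of the Hurwitz zeta function,*
$$E_{\ell,w}(T)=\Big(\frac{2\pi r}L\Big)^w\sum_{j=1}^{2p}\zeta(-w,a_j)+O(L^{-w-1}).$$

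*Proof.* Integrate termwise in Theorem 5.3, and then apply Hurwitz's Fourier series for $\zeta(-w,a)$. □

In the compact case, the coefficient of $L^{-w}$ is a periodic function of $L$ with mean zero. It is not identically zero, because a unitary matrix is not nilpotent. For these families the order $L^{-w}$ is therefore attained, with both signs, at every $T>1/4$.

**Remark 5.5.** The restriction $w>3/2$ in [HJL] comes from a bound for the heat trace at complex time. It also appears for elliptic degeneration in [GJ]. The problem of improving the error for smaller $w$ is raised in §6 of [HJL]. Schulze [Sch] proved that the Selberg zeta function of $M_\ell$, with the factors of the pinched geodesics removed, converges for $\mathrm{Re}\,s>1/2$. The oscillating terms above come from the range $\mathrm{Re}\,s-1/2=O(1/L)$.

## §6. Lower bounds.

**Proposition 6.1.** *Every sequence $\ell\to0$ has a subsequence along which $e^{2irL}E_{\ell,0}(T)$ converges weak-$*$ in $L^\infty$ on compact subsets of $(1/4,\infty)$. The limit is a real-analytic function with isolated zeros.*

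*Proof.* Pass to a subsequence with $\ell_k/|\ell|\to\theta_k$. At least one $\theta_k$ equals $1$. We have
$$e^{2zL}\,\mathrm{tr}\,W_\ell(s)=\sum_k(\ell_k/|\ell|)^{2z}c_k(s),$$
where the $c_k$ are meromorphic and independent of $\ell$.

At $s=2$, every entry of each block of $U_\ell$ is positive, since $\Gamma(-3/2)>0$ and $\cos2\pi=1$. The entries of $\Phi(2)$ are non-negative and its diagonal is positive. Hence $c_k(2)>0$, and the meromorphic function
$$\Psi(s)=\sum_{\theta_k>0}\theta_k^{2s-1}c_k(s)$$
is not identically zero.

Put $\mathcal L=\mathrm{tr}\log(I-W_\ell)$. Consider $z=x+ir$ with $0\le x\le\sigma$ and $0<r_1\le r\le r_2$, where $\sigma$ is small and fixed. By (1.3), $\|W_\ell\|\le e^{-3Lx/2}$ there. Therefore
$$|(\mathcal L+\mathrm{tr}\,W_\ell)e^{2zL}|+|\mathcal Le^{-2zL}|\le Ce^{-Lx}\big(1+|\log(Lx)|\big).$$
By Cauchy's theorem, both functions on the left have integral $O(1/L)$ over $[ir_1,ir_2]$. On that segment,
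$$2\pi i\,e^{2irL}Q_{\ell,0}=\mathcal Le^{2zL}-\overline{\mathcal Le^{-2zL}}.$$
Now use Theorem 4.2, and apply the Riemann–Lebesgue lemma to the terms with $\theta_k=0$. We obtain
$$\int_{r_1}^{r_2}e^{2irL}E_{\ell,0}\,dr\longrightarrow\frac i{2\pi}\int_{r_1}^{r_2}\Psi(\tfrac12+ir)\,dr .$$
Since $E_{\ell,0}$ is uniformly bounded, this proves weak-$*$ convergence to $\frac{i}{2\pi}\Psi(\frac12+ir)$. □

*Proof of part (b) of the main theorem.* If $E_{\ell,0}\to0$ on a set of positive measure, then by dominated convergence the limit in Proposition 6.1 vanishes almost everywhere on that set. This is impossible.

Suppose next that $L^w\int_{T_1}^{T_2}|E_{\ell,w}|\,dT\to0$ along some sequence, and pass to the subsequence of Proposition 6.1. For $w=0$ the contradiction is immediate. For $w>0$ and $\chi\in C_c^\infty(T_1,T_2)$, we have
$$\int E_{\ell,w}\,\chi\,e^{2irL}\,dT=\int_0^{T_2}E_{\ell,0}(u)\chi_L(u)\,du,\qquad\chi_L(u)=w\int_u^\infty(T-u)^{w-1}\chi(T)e^{2ir(T)L}\,dT.$$

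For $u\le T_1$, integration by parts shows that $\chi_L(u)$ decays faster than any power of $L$. For $u\ge T_1$, substitute $v=r(T)-r(u)$. This gives
$$\chi_L(u)=e^{2ir(u)L}\int_0^\infty v^{w-1}a(u,v)e^{2ivL}\,dv,$$
where $a$ is smooth, vanishes for large $v$, and satisfies $a(u,0)=w(2r(u))^w\chi(u)$. The standard endpoint expansion of a Fourier integral gives, uniformly in $u$,
$$\chi_L(u)=\Gamma(w+1)\big(ir(u)/L\big)^w\chi(u)e^{2ir(u)L}+O(L^{-w-1}).$$
Consequently,
$$L^w\int E_{\ell,w}\,\chi\,e^{2irL}\,dT\longrightarrow\frac{i\,\Gamma(w+1)}{2\pi}\int(ir)^w\,\chi\,\Psi(\tfrac12+ir)\,dT .$$
The right-hand side is non-zero for a suitable $\chi$, which is a contradiction. □

## §7. Uniformity over moduli space.

The term in $\delta$ in part (a) comes from the motion of the unpinched coordinates. It disappears if each surface is compared with the cusped surface having the same unpinched coordinates.

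**Theorem 7.1.** *Fix $g$, $q$, $\ell^*$, $T_0$ and $w\ge0$. There are constants $C$ and $c>0$, depending only on these, with the following property. Let $M$ have genus $g$, $q$ cusps, and a pants decomposition with lengths at most $\ell^*$. Let $M^\flat$ be obtained by replacing some of these lengths, $\ell_1,\dots,\ell_p\le c$, by zero and keeping the other coordinates. Then*
$$|N_{M,w}(T)-G_{\ell,w}(T)-N_{M^\flat,w}(T)|\le C\,\big(\log(1/|\ell|)\big)^{-w}\qquad(0\le T\le T_0).$$

*Proof.* There are finitely many combinatorial types. For each, the space of lengths in $[0,\ell^*]$ and twist angles is compact. It therefore suffices to work near one point of this space at which $\ell=0$. Let $M_0$ be the surface at that point. Let $\ell'$ be the tuple, possibly empty, of the other pants lengths which vanish there.

Apply §§2–3 to $M$ with the tuple $(\ell,\ell')$, and to $M^\flat$ with the tuple $\ell'$. Those sections and Lemma 4.1 require neither connectedness nor a non-empty tuple. The two surfaces share $X$, $n$, $\tau$ and $H_0$. By Lemmas 2.1 and 2.2, their forms $\mathfrak a$ differ by $O(|\ell|^2)$ for real $\lambda$. The same is then true of their matrices (3.5), which we call $\widetilde H$ and $\widetilde H^\flat$.

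In Theorem 3.3, the terms of the sum belonging to $\ell'$ cancel exactly. With Lemma 1.1, this gives
$$N_{M,0}-G_{\ell,0}-N_{M^\flat,0}=\mathcal A\big[F_{(\ell,\ell')}(\widetilde H)/F_{\ell'}(\widetilde H^\flat)\big]+O(|\ell|^2).$$
Lemma 4.1(a) settles the case $w=0$.

For $w>0$, apply $\mathcal R_w$. By Lemma 4.1(b) and (5.2), replacing $\widetilde H$ by $\widetilde H^\flat$ costs $O(|\ell|^{2\min(w,1)})$. The resulting quotient has bounded argument. On $\Sigma$, the matrix in its denominator is close to the invertible matrix $H_0\mathbf v_0'+\mathbf v_0$. The matrix in its numerator differs from the one in its denominator by $O(\|U_\ell\|)=O(e^{-\beta L})$. Lemma 5.1 completes the proof. □

**Remark 7.2.** By Bers' theorem ([Bu], Chapter 5), every surface has a pants decomposition with $\ell^*$ depending only on $g$ and $q$. By the collar lemma, this decomposition contains all sufficiently short primitive geodesics. Theorem 7.1 thus applies to every surface and every set of such geodesics.
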